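\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,enumitem}

\newcommand{\lc}{[\![}
\newcommand{\rc}{]\!]}
\newcommand{\oo}{\boldsymbol 1}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\mathrm d}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Tcal}{\mathcal T}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp integral tests for the convergence\\ of local supermartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
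\maketitle

\begin{abstract}
We strengthen the characterization, due to Larsson and Ruf, of the event of convergence of a local supermartingale. The constant lower bound on the path is replaced by a boundary that recedes with the quadratic variation, and the downward jumps need only be integrable after normalization. Sharp tests of Kolmogorov and Osgood type determine the admissible boundaries and normalizations. Upward jumps are unrestricted. Consequences include an extension of Doob's convergence theorem with an optimal constant, the lower-class half of Kolmogorov's test under a one-sided jump condition, and Novikov-Kazamaki conditions with lower functions for processes with jumps.

{\bf MSC2020 subject classification:} Primary 60G07; secondary 60F15, 60G17, 60G44.
\end{abstract}

\section{Introduction}

A supermartingale that is bounded from below converges, by a theorem of Doob \cite{Doob}. The pathwise version of this statement needs a hypothesis on the jumps, since rare large losses can pay for any prescribed upward drift. For a local supermartingale $X$, Larsson and Ruf \cite{LR14,LR20} showed that it suffices for
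\[
J=(\Delta X)^-\wedge X^-
\]
to be \emph{extended locally integrable}. In that case $X$ converges exactly where $\liminf X>-\infty$, and this event can also be described through the predictable characteristics or the quadratic variation $V=[X,X]$.

This leaves two questions. How far down must a nonconvergent path go, and how fast may the downward jumps grow? We give sharp answers in two regimes. In the first, the jumps $J$ may be of order $\sqrt V/\psi(V)^3$, where $\psi$ increases to infinity and
\begin{equation}\label{eq:K}
\int_1^\infty \psi(q)e^{-\psi(q)^2/2}\,\frac{\dd q}{q}=\infty .
\end{equation}
Then $X$ converges wherever $X+\sqrt V\psi(V)$ is bounded from below. Thus the Brownian lower functions, such as $\sqrt{2q\log\log q}$, retain their role however large the upward jumps are. In the second regime, $J$ may be of order $g(\sup|X|\vee\sqrt V)$, where
\begin{equation}\label{eq:O}
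\int_0^\infty\frac{\dd r}{g(r)}=\infty .
\end{equation}
A single jump can now be much larger than the whole past of the path. Nevertheless $X$ converges wherever $X+c\sqrt V$ is bounded from below for some $c<1$. Neither integral test can be relaxed, and the exponent $3$ and the threshold $c=1$ are optimal.

The test \eqref{eq:K} is Kolmogorov's test for Brownian motion; see \cite{IM}. It was extended to sums of independent variables by Feller \cite{Feller}, and to martingales with the predictable variation as clock in \cite{EM,SVV}, among others. With $V$ as clock, the lower half of the law of the iterated logarithm is due to de la Pe\~na, Klass and Lai \cite{PKL}, and the integral test to Sasai, Miyabe and Takemura \cite{SMT}. Both of these results concern discrete-time martingales whose increments are predictably bounded on both sides. Dichotomies under conditional moment assumptions, as in Davis \cite{Davis}, are of a different kind and are not covered here.

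The idea of the proofs is easiest to see when $X$ is continuous and a local martingale. Consider
\[
Y=\sum_j p_j\Big(1-e^{-\lambda_jX-\lambda_j^2V/2}\Big),\qquad\text{where}\quad \sum_jp_j=\infty,\quad \sum_jp_j\lambda_j<\infty .
\]
Suppose the parameters are such that the negative terms have a bounded sum while $X$ stays above a given boundary. On paths that stay above the boundary and have $V\to\infty$, we then get $Y\to\infty$, which a continuous local martingale cannot do. The inequality $e^{-y-y^2/2}\ge1-y$ for $y\ge0$ shows that upward jumps only push $Y$ toward being a supermartingale. Downward jumps require two modifications of the exponential, given in Lemma~\ref{L:functions}.

Mixtures of exponentials go back to Robbins and Siegmund \cite{RS}. Mixing over a range of rates at each scale, and freezing each component once its scale has passed, are devices from game-theoretic probability \cite{SV,SMT}. Special functions of $(X,V)$ are the basis of Burkholder's method \cite{Burk}.

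Section~\ref{S:prelim} fixes notation and recalls the theorem of Larsson and Ruf. Section~\ref{S:conv} states and proves the convergence results. Section~\ref{S:NK} applies them to stochastic exponentials, and Section~\ref{S:ex} proves sharpness.

\section{Notation and preliminaries}\label{S:prelim}

The setting is that of \cite{LR14}, and unexplained notation follows \cite{JS}. The stochastic basis $(\Omega,\Fcal,\mathbb F,\P)$ has a right-continuous filtration, and $\Tcal$ is the set of bounded stopping times. A stopping time $\tau>0$ is \emph{foretellable} if it is the almost sure increasing limit of stopping times $\tau_n<\tau$. A process on $\lc0,\tau\lc$ is a local (super)martingale if it becomes one when stopped at each such $\tau_n$. The case $\tau=\infty$ is included, and so is discrete time. First passage times are infima over $t<\tau$, with $\inf\emptyset=\infty$. Statements made on an event hold almost surely on that event.

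\begin{assumption}\label{A}
The time $\tau>0$ is foretellable, and $X$ is a local supermartingale on $\lc0,\tau\lc$ with $X_0=0$. We write $A$ for the nondecreasing predictable process with $A_0=0$ such that $X+A$ is a local martingale.
\end{assumption}

Let $X^c$ be the continuous local martingale part of $X$, and $\nu^X$ the compensator of its jump measure $\mu^X$. Throughout,
\[
V=[X,X],\qquad X^*=\sup_{s\le\cdot}|X_s|,\qquad R=X^*\vee\sqrt V,\qquad J=(\Delta X)^-\wedge X^- .
\]
Considering the two possible values of $J$ separately, one obtains, for any constant $k\ge0$,
\begin{equation}\label{eq:J}
(\Delta X)^-\le (X_-)^++J\qquad\text{and}\qquad (X+k)^-\le (X_-+k)^-+J .
\end{equation}

\begin{definition}[Extended local integrability, \cite{LR14}]
For $D\in\Fcal$, let $\Ical(D)$ be the class of progressive processes $U$ on $\lc0,\tau\lc$ with the following property. There are nondecreasing stopping times $(\rho_n)_{n\in\N}$ such that $D\subset\bigcup_n\{\rho_n\ge\tau\}$ almost surely, and each $\sup_{t\le\rho_n,\,t<\tau}|U_t|$ is dominated by an integrable random variable. \qed
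\end{definition}

In \cite{LR20} such processes are called stationarily locally integrable on $D$. We use three properties.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} $\Ical(D)$ is a vector space. It contains the constants and every progressive process dominated in modulus by one of its members. Its members have bounded paths on $D$.
\item\label{I2} Let $H\ge1$ be c\`adl\`ag, adapted and nondecreasing, with $H_0$ constant. If $U/H_-\in\Ical(D)$ and $H_{\tau-}<\infty$ on $D$, then $U\in\Ical(D)$.
\item\label{I3} If $U$ is optional and $\sup_{\sigma\in\Tcal}\E[|U_\sigma|\oo_{\{\sigma<\tau\}}]<\infty$, then $U\in\Ical(\Omega)$.
\end{enumerate}
The first is immediate, the second follows by stopping when $H$ exceeds $n$, and the third is Lemma~3.2(v) in \cite{LR14}. We also need the following part of Theorem~4.2 in \cite{LR14}.

\begin{theorem}[Larsson and Ruf]\label{T:LR}
Under Assumption~\ref{A}, the following are equivalent for each $D\in\Fcal$:
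\begin{enumerate}[label={\rm(\roman*)}]
\item\label{LR1} $\lim_{t\to\tau}X_t$ exists in $\R$ on $D$, and $J\in\Ical(D)$.
\item\label{LR2} $\liminf_{t\to\tau}X_t>-\infty$ on $D$, and $J\in\Ical(D)$.
\item\label{LR3} $X^-\in\Ical(D)$.
\item\label{LR4} $[X^c,X^c]_{\tau-}+(x^2\wedge|x|)*\nu^X_{\tau-}+A_{\tau-}<\infty$ on $D$.
\item\label{LR5} $V_{\tau-}<\infty$ and $\limsup_{t\to\tau}X_t>-\infty$ on $D$, and $J\in\Ical(D)$.
\end{enumerate}
\end{theorem}

\section{Convergence of local supermartingales}\label{S:conv}

The results are stated in Subsection~\ref{SS:results}. The other subsections contain the proofs.

\subsection{Convergence results}\label{SS:results}

\begin{definition}[Osgood and Kolmogorov functions]
Let $g,\psi:\R_+\to[1,\infty)$ be continuous and nondecreasing. We call $g$ an \emph{Osgood function} if \eqref{eq:O} holds. We call $\psi$ a \emph{Kolmogorov function} if it is unbounded and \eqref{eq:K} holds. \qed
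\end{definition}

Typical examples are $g(r)=(1+r)\log(e+r)$ and $\psi(q)=\sqrt{2\log\log(q\vee e^e)}$.

\begin{theorem}[Sharp characterization of the event of convergence]\label{T:main}
Let Assumption~\ref{A} hold. Fix $D\in\Fcal$, a constant $c\in[0,1)$, an Osgood function $g$, and a Kolmogorov function $\psi$. Put $h_\psi(q)=1+\sqrt q/\psi(q)^3$. Then the following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{a} $\lim_{t\to\tau}X_t$ exists in $\R$ on $D$, and $J\in\Ical(D)$.
\item\label{b} $\liminf_{t\to\tau}\big(X_t+\sqrt{V_t}\,\psi(V_t)\big)>-\infty$ on $D$, and $J/h_\psi(V_-)\in\Ical(D)$.
\item\label{c} $\liminf_{t\to\tau}\big(X_t+c\sqrt{V_t}\big)>-\infty$ on $D$, and $J/g(R_-)\in\Ical(D)$.
\item\label{d} $(X+c\sqrt V)^-\in\Ical(D)$.
\item\label{e} $X^*_{\tau-}<\infty$ on $D$, and $J/g(V_-)\in\Ical(D)$.
\item\label{f} $V_{\tau-}<\infty$ and $\limsup_{t\to\tau}(X_t+cX_t^*)>-\infty$ on $D$, and $J/(1+X^*_-)\in\Ical(D)$.
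\end{enumerate}
\end{theorem}

\begin{remark}\label{R:sharp}
Some comments on Theorem~\ref{T:main} are in order.
\begin{itemize}
\item Its content is that each of \ref{b}--\ref{f} implies \ref{a}, and with it every condition of Theorem~\ref{T:LR}. Conditions \ref{b} and \ref{c} relax both halves of \ref{LR2}. Conditions \ref{d}, \ref{e} and \ref{f} relax \ref{LR3}, \ref{LR1} and \ref{LR5}, respectively. The argument of $g$ in \ref{e} is $V_-$ itself and not its square root.
\item Condition \eqref{eq:K} is necessary for \ref{b} $\Rightarrow$ \ref{a}. If the integral converges, Brownian motion satisfies \ref{b} with $D=\Omega$, by Kolmogorov's test. The exponent $3$ in $h_\psi$ cannot be lowered (Example~\ref{E:three}).
\item Condition \eqref{eq:O} is necessary for \ref{c} $\Rightarrow$ \ref{a} and for \ref{e} $\Rightarrow$ \ref{a}. In \ref{f}, the normalization $1+X^*_-$ cannot be replaced by any nondecreasing function of $X^*_-$ that is not of at most linear growth (Example~\ref{E:walk}).
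\item The value $c=1$ cannot be allowed in any of \ref{c}, \ref{d} and \ref{f} (Examples~\ref{E:walk} and~\ref{E:one}). \qed
\end{itemize}
\end{remark}

\begin{corollary}[The event of convergence]\label{C:event}
In the setting of Theorem~\ref{T:main}, let $D_0$ be the event that $\lim_{t\to\tau}X_t$ exists in $\R$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $J/h_\psi(V_-)\in\Ical(\Omega)$, for instance if $\Delta X$ is bounded from below, then almost surely
\[
D_0=\Big\{\liminf_{t\to\tau}\big(X_t+\sqrt{V_t}\,\psi(V_t)\big)>-\infty\Big\}\subset\{V_{\tau-}<\infty\}.
\]
\item If $J/g(R_-)\in\Ical(\Omega)$, then almost surely
\[
D_0=\Big\{\liminf_{t\to\tau}\big(X_t+c\sqrt{V_t}\big)>-\infty\Big\}\subset\{V_{\tau-}<\infty\}.
\]
\end{enumerate}
In either case $D_0=\{[X^c,X^c]_{\tau-}+(x^2\wedge|x|)*\nu^X_{\tau-}+A_{\tau-}<\infty\}$ almost surely.
\end{corollary}

\begin{proof}
The middle event in each display contains $D_0$. Take it as $D$ in Theorem~\ref{T:main}, and then use Theorem~\ref{T:LR}.
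\end{proof}

\begin{corollary}[An extension of Doob's theorem]\label{C:Doob}
Under Assumption~\ref{A}, suppose that for some $c\in[0,1)$,
\[
\sup_{\sigma\in\Tcal}\E\Big[\big(X_\sigma+c\sqrt{V_\sigma}\big)^-\oo_{\{\sigma<\tau\}}\Big]<\infty .
\]
Then $\lim_{t\to\tau}X_t$ exists in $\R$ almost surely. This is false for $c=1$.
\end{corollary}

\begin{proof}
Combine \ref{I3} with \ref{d} $\Rightarrow$ \ref{a}. For $c=1$, see Example~\ref{E:walk}\ref{w1}.
\end{proof}

The implication \ref{b} $\Rightarrow$ \ref{a} is a special case of the next result, which trades the size of the jumps against the height of the boundary.

\begin{theorem}[A series test]\label{T:series}
Let Assumption~\ref{A} hold and fix $D\in\Fcal$. Let $\psi,h:\R_+\to[1,\infty)$ be continuous and nondecreasing, and put $\psi_j=\psi(4^j)$ and $\eta_j=2^{-j}h(4^j)\psi_j$ for $j\in\N$. Suppose that
\begin{equation}\label{eq:series}
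\sum_{j:\ \kappa\eta_j\le1}\psi_j\exp\Big(-\big(\tfrac12+\kappa\eta_j\big)\psi_j^2\Big)=\infty\qquad\text{for every }\kappa>0 .
\end{equation}
If $J/h(V_-)\in\Ical(D)$ and $\liminf_{t\to\tau}(X_t+\sqrt{V_t}\,\psi(V_t))>-\infty$ on $D$, then Theorem~\ref{T:main}\ref{a} holds.
\end{theorem}

\begin{corollary}[A one-sided law of the iterated logarithm]\label{C:LIL}
Let Assumption~\ref{A} hold, and let $h$ be as in Theorem~\ref{T:series} with $h(q)=o(\sqrt{q/\log\log q})$. If $J/h(V_-)\in\Ical(D)$, then
\[
\liminf_{t\to\tau}\frac{X_t}{\sqrt{2V_t\log\log V_t}}\le-1\qquad\text{on }D\cap\{V_{\tau-}=\infty\}.
\]
\end{corollary}

\begin{proof}
Let $\theta\in(0,1)$ and take $\psi(q)=\sqrt{2\theta\log\log q}$ for large $q$. Then $\eta_j\to0$ and the terms in \eqref{eq:series} equal $j^{-\theta+o(1)}$. By Theorems~\ref{T:series} and~\ref{T:LR}, $V_{\tau-}<\infty$ on the part of $D$ where $X+\sqrt V\psi(V)$ is bounded from below. Now let $\theta\uparrow1$.
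\end{proof}

For discrete-time martingales, Corollary~\ref{C:LIL} is proved in Section~6 of \cite{PKL} under a predictable bound of the same order on $|\Delta X|$. Likewise, the lower-class half of Theorem~1.1 in \cite{SMT} shows that $\sqrt V\psi(V)$ is crossed infinitely often on $\{V_{\infty}=\infty\}$, under a predictable bound of order $\sqrt V/\psi(V)^3$ on $|\Delta X|$. For unbounded $\psi$, this follows from \ref{b} $\Rightarrow$ \ref{a}, because predictable processes with bounded paths on $D$ belong to $\Ical(D)$ \cite[Lemma~3.2(vi)]{LR14}. The present results need no condition on upward jumps, nor on the part of a downward jump that lies above zero. We have not found any of the implications from \ref{b}--\ref{f} to \ref{a} in the literature.

\subsection{Some auxiliary results}

Let $F(x,q)$ be a function of class $C^{2,1}$ on $\R\times\R_+$ such that
\begin{equation}\label{eq:heat}
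\partial_qF+\tfrac12\partial_{x}^2F\le0 .
\end{equation}
We call $y\in\R$ \emph{admissible for $F$ at $x$} if
\[
F(x+y,q+y^2)\le F(x,q)+y\,\partial_xF(x,q)\qquad\text{for all }q\ge0 .
\]

\begin{lemma}[A pathwise inequality]\label{L:Ito}
Let $F$ be as above and let $X'=X+k$ for a constant $k$. Almost surely,
\[
\big(\partial_xF(X'_-,V_-)\cdot X\big)_t\ge F(X'_t,V_t)-F(k,0)
\]
for every $t<\tau$ such that $\Delta X_s$ is admissible for $F$ at $X'_{s-}$ for all $s\le t$.
\end{lemma}

\begin{proof}
The process $V$ has finite variation, with continuous part $[X^c,X^c]$ and jumps $(\Delta X)^2$. By It\^o's formula, the right-hand side minus the left-hand side equals
\[
\int_0^t\big(\partial_qF+\tfrac12\partial_x^2F\big)(X'_{s-},V_{s-})\,\dd[X^c,X^c]_s+\sum_{s\le t}\Big(\Delta F(X',V)_s-\partial_xF(X'_{s-},V_{s-})\Delta X_s\Big).
\]
The integrand and all summands are nonpositive.
\end{proof}

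\begin{lemma}[Two special functions]\label{L:functions}
Let $\varepsilon\in[0,1/5]$ and $\beta=(1-\varepsilon)/2$. The functions
\[
\Phi(x,q)=1-(1+\sqrt q)\,e^{-x-\sqrt q}\qquad\text{and}\qquad G_\varepsilon(x,q)=\tfrac12-e^{-\beta q}\big(e^{-x}-\tfrac12\big)
\]
are of class $C^{2,1}$ and satisfy \eqref{eq:heat}. Moreover:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{F1} Every $y$ is admissible for $\Phi$ at every $x$.
\item\label{F2} If $y^-\wedge(x+y)^-\le\varepsilon$, then $y$ is admissible for $G_\varepsilon$ at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Phi=1-e^{-x-\ell(q)}$ with $\ell(q)=\sqrt q-\log(1+\sqrt q)$. The derivative $\ell'(q)=1/(2+2\sqrt q)$ is continuous and at most $1/2$. This gives the regularity of $\Phi$ and \eqref{eq:heat}. Admissibility of $y$ means that
\[
\exp\big(-y-\ell(q+y^2)+\ell(q)\big)\ge1-y .
\]
Since $\ell$ is concave with $\ell(0)=0$, the left-hand side is at least $e^{-y-\ell(y^2)}$. For $y\le0$ this equals $1-y$. For $y\ge0$ it is at least $e^{-y-y^2/2}\ge1-y$. This proves \ref{F1}.

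For $G_\varepsilon$, the left-hand side of \eqref{eq:heat} is $-\frac\beta2e^{-\beta q}-\frac\varepsilon2e^{-x-\beta q}\le0$. Admissibility of $y$ at $x$ means that
\begin{equation}\label{eq:adm}
e^{-x}\big(1-y-e^{-y-\beta y^2}\big)\le\tfrac12\big(1-e^{-\beta y^2}\big).
\end{equation}
The left-hand side is nonpositive if $y\ge0$. It is also nonpositive if $y=-z$ with $0<z\le\varepsilon$, since then $\log(1+z)\le z-z^2/2+z^3/3\le z-\beta z^2$.

There remains the case $y=-z<0$ and $x\ge z-\varepsilon$. Put $a=1-e^{-\beta z^2}$ and $b=1-(1+z)e^{-z}$. From $s\le(1+s^2)/2$ we get
\[
b=\int_0^zse^{-s}\,\dd s\ge e^{-1/2}\int_0^zse^{-s^2/2}\,\dd s\ge e^{-1/2}a .
\]
The left-hand side of \eqref{eq:adm} equals $e^{z-x}(a-b)$, and is thus at most $e^{1/5}(1-e^{-1/2})a\le a/2$.
\end{proof}

\begin{lemma}[Mixtures of infinite mass]\label{L:mix}
Let Assumption~\ref{A} hold, and let $B\in\Fcal$ and $I\subset\N$. Let $(\xi^j)_{j\in I}$ be nonnegative predictable processes whose sum $\xi$ is bounded and satisfies $\xi(\Delta X)^-\in\Ical(B)$. Let $(\sigma_j)_{j\in I}$ be stopping times, and let $(a_j)_{j\in I}$ be nonnegative numbers with infinite sum. Suppose that on $B$, for all $j\in I$, we have $\sigma_j<\tau$ and
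\[
(\xi^j\cdot X)_t\ge a_j\oo_{\{\sigma_j\le t\}}-e^j_t\qquad\text{for all }t<\tau,
\]
where $e^j\ge0$ and $\sup_{t<\tau}\sum_{j}e^j_t<\infty$. Then $\P(B)=0$.
\end{lemma}

\begin{proof}
The process $Y=\xi\cdot X$ satisfies Assumption~\ref{A}, and $(\Delta Y)^-\in\Ical(B)$. By dominated convergence for stochastic integrals \cite[Theorem~I.4.31]{JS}, a subsequence of the partial sums of $\sum_j\xi^j\cdot X$ converges to $Y$ almost surely, simultaneously for all $t<\tau$. Hence
\[
Y_t\ge\sum_ja_j\oo_{\{\sigma_j\le t\}}-\sum_je^j_t\to\infty\qquad\text{as }t\to\tau,\text{ on }B .
\]
But the implication \ref{LR2} $\Rightarrow$ \ref{LR1} of Theorem~\ref{T:LR} then shows that $Y$ has a finite limit on $B$.
\end{proof}

\begin{lemma}[Osgood weights]\label{L:weights}
If $g$ is an Osgood function, then so is $r\mapsto g(r)\vee(1+r)$. If $g$ is an Osgood function with $g(r)\ge1+r$, there are numbers $p_j\in[0,1]$, $j\in\N$, such that
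\[
\sum_jp_j=\infty\qquad\text{and}\qquad\sum_{j:\ 2^j\ge r}2^{-j}p_j\le\frac1{g(r)}\quad\text{for all }r\ge0 .
\]
\end{lemma}

\begin{proof}
By monotonicity, \eqref{eq:O} is equivalent to $\sum_j2^j/g(2^j)=\infty$. This series still diverges when its terms are truncated at $1/2$, which proves the first claim. For the second, take $p_j=2^j(1/g(2^j)-1/g(2^{j+1}))$. Then $\sum_{j\ge i}2^{-j}p_j=1/g(2^i)$, which gives the stated bound. Multiplying this identity by $2^i$ and summing over $i$ yields $\sum_i2^i/g(2^i)\le2\sum_jp_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:series}}

It suffices to show that $V_{\tau-}<\infty$ on $D$. Indeed, then $\liminf_{t\to\tau}X_t>-\infty$ on $D$, and $J\in\Ical(D)$ by \ref{I2}, so Theorem~\ref{T:LR} applies. Fix $k\in\N$ and put
\[
X'=X+k,\qquad \rho=\inf\big\{t:X'_t<-\sqrt{V_t}\,\psi(V_t)\big\},\qquad \sigma_j=\inf\{t:V_t>4^j\},
\]
\[
B=D\cap\{V_{\tau-}=\infty\}\cap\{\rho=\infty\}\cap\{J_t\le kh(V_{t-})\text{ for all }t<\tau\}.
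\]
As $k$ varies, these events cover $D\cap\{V_{\tau-}=\infty\}$ up to a nullset. So we must prove that $\P(B)=0$. In this proof $C$ denotes absolute constants.

\medskip
\emph{Step 1: the integrands.} Let $I=\{j\in\N:25k\eta_j\le1\}$. For $j\in I$ set
\[
\varepsilon_j=5k\eta_j\le\tfrac15,\qquad\beta_j=\frac{1-\varepsilon_j}2\in\big[\tfrac25,\tfrac12\big],\qquad w_j=\psi_j\exp\Big(-\frac{\psi_j^2}{4\beta_j}\Big),\qquad\lambda_j=2^{-j}\psi_j .
\]
We have $\frac12\le\frac1{4\beta_j}\le\frac12+\varepsilon_j$. Hence $w_j\psi_j\le1$, and $\sum_{j\in I}w_j=\infty$ by \eqref{eq:series} with $\kappa=25k$. Define
\[
F_j(x,q)=w_j\int_4^5G_{\varepsilon_j}\big(u\lambda_jx,\,u^2\lambda_j^2q\big)\,\dd u,\qquad \xi^j=\partial_xF_j(X'_-,V_-)\,\oo_{\lc0,\rho\wedge\sigma_j\rc}.
\]
Each $F_j$ satisfies \eqref{eq:heat}, and
\begin{equation}\label{eq:dF}
0\le\partial_xF_j(x,q)\le5\lambda_jw_j\int_4^5\exp\big(-u\lambda_jx-\beta_ju^2\lambda_j^2q\big)\,\dd u .
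\end{equation}
Our estimates involve, for $v\ge0$, the quantity
\[
\Gamma_j(v)=w_j\int_4^5e^{\psi_j^2(uv-\beta_ju^2v^2)}\,\dd u=\psi_j\int_4^5\exp\Big(-\beta_j\psi_j^2\Big(uv-\frac1{2\beta_j}\Big)^2\Big)\,\dd u .
\]
Extending the last integral to $\R$ gives $\Gamma_j(v)\le\sqrt{\pi/\beta_j}/v$. If $v\le1/10$, then $uv\le1/2$, so $\Gamma_j(v)\le\psi_je^{-\psi_j^2/10}$. Consequently,
\begin{equation}\label{eq:Gamma}
\Gamma_j(v)\le C\quad\text{for all }v\ge0,\qquad\qquad\psi_j^2\,\Gamma_j(v)\le C\quad\text{for }v\le\tfrac1{10}.
\end{equation}

\emph{Step 2: the jumps of the mixture.} We claim that $\xi=\sum_{j\in I}\xi^j$ satisfies
\begin{equation}\label{eq:xi}
\xi\,h(V_-)\le C\qquad\text{and}\qquad\xi\,(X'_-)^+\le C .
\end{equation}
On $\lc0,\rho\rc$ we have $X'_-\ge-\sqrt{V_-}\,\psi(V_-)$, and on $\lc0,\sigma_j\rc$ we have $V_-\le4^j$. So \eqref{eq:dF} gives
\[
\xi^j\le5\lambda_j\,\Gamma_j\big(2^{-j}\sqrt{V_-}\big)\,\oo_{\{V_-\le4^j\}}.
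\]
At a given point $(\omega,t)$, let $i$ be the smallest element of $I$ with $V_-\le4^i$. For $j\in I$ with $i\le j\le i+3$, the first bound in \eqref{eq:Gamma} gives $\xi^jh(V_-)\le C\lambda_jh(4^j)=C\eta_j\le C$. For $j\ge i+4$ we have $2^{-j}\sqrt{V_-}\le1/16$. Also $h(V_-)\le h(4^i)\le2^i$, because $\eta_i\le1$. The second bound in \eqref{eq:Gamma} therefore gives $\xi^jh(V_-)\le C2^{i-j}$. Summing over $j$ proves the first inequality in \eqref{eq:xi}.

If $x=X'_->0$, then \eqref{eq:dF} and $w_j\psi_j\le1$ give $x\xi^j\le5\cdot2^{-j}x\exp(-2^{-j}x)$. The sum of these terms over $j$ is bounded uniformly in $x$, which proves the second inequality.

By \eqref{eq:xi} and \eqref{eq:J}, $\xi$ is bounded and $\xi(\Delta X)^-\le C(1+J/h(V_-))$. Hence $\xi(\Delta X)^-\in\Ical(B)$.

\medskip
\emph{Step 3: the gains.} We now work on $B$, where $0<\sigma_j<\tau$. For $s\le\sigma_j$ and $u\in[4,5]$,
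\begin{equation}\label{eq:small}
u\lambda_j\big((\Delta X_s)^-\wedge(X'_s)^-\big)\le u\lambda_jJ_s\le5\lambda_jkh(4^j)=\varepsilon_j .
\end{equation}
By Lemma~\ref{L:functions}\ref{F2}, all jumps up to and including time $\sigma_j$ are admissible for $F_j$. Since $G_\varepsilon(x,0)=1-e^{-x}\le x$, we have $F_j(k,0)\le5k2^{-j}$. Lemma~\ref{L:Ito} thus yields
\begin{equation}\label{eq:gain}
(\xi^j\cdot X)_t\ge F_j\big(X'_{t\wedge\sigma_j},V_{t\wedge\sigma_j}\big)-5k2^{-j}.
\end{equation}

Suppose $t<\sigma_j$, and put $v=2^{-j}\sqrt{V_t}\le1$. Then $-\lambda_jX'_t\le v\psi_j^2$. We use the inequalities $G_\varepsilon(x,q)\ge-e^{-\beta q}(e^{-x}-1)$ and $e^z-1\le(1\wedge z)e^z$ for $z\ge0$. Together with \eqref{eq:Gamma}, they give
\begin{equation}\label{eq:before}
F_j(X'_t,V_t)\ge-\big(1\wedge5v\psi_j^2\big)\Gamma_j(v)\ge-Cv .
\end{equation}

At time $\sigma_j$ we have $V_{\sigma_j}\ge4^j$ and $X'_{\sigma_j-}\ge-2^j\psi_j$. By \eqref{eq:J} and \eqref{eq:small}, for $u\in[4,5]$,
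\[
-u\lambda_jX'_{\sigma_j}-\beta_ju^2\lambda_j^2V_{\sigma_j}\le\big(u-\tfrac25u^2\big)\psi_j^2+\varepsilon_j\le-2 .
\]
Since $G_\varepsilon(x,q)\ge\frac12-e^{-x-\beta q}$, it follows that
\begin{equation}\label{eq:after}
F_j(X'_{\sigma_j},V_{\sigma_j})\ge w_j/4 .
\end{equation}

By \eqref{eq:gain}--\eqref{eq:after}, Lemma~\ref{L:mix} applies with
\[
a_j=w_j/4,\qquad e^j_t=5k2^{-j}+C2^{-j}\sqrt{V_t}\,\oo_{\{V_t\le4^j\}},
\]
for which $\sum_je^j_t\le5k+2C$. Hence $\P(B)=0$. \qed

\subsection{Proof of Theorem~\ref{T:main}}

\ref{a} $\Longrightarrow$ \ref{b}--\ref{f}: This follows from Theorem~\ref{T:LR} and \ref{I1}, since all normalizations are at least one.

\medskip
\ref{b} $\Longrightarrow$ \ref{a}: We apply Theorem~\ref{T:series} with $h(q)=\max_{r\le q}h_\psi(r)$, and need only check \eqref{eq:series}. The function $xe^{-x^2/2}$ decreases on $[1,\infty)$, so \eqref{eq:K} gives $\sum_j\psi_je^{-\psi_j^2/2}=\infty$.

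For $m\ge0$, the set $I_m=\{j\in\N:2^m\le\psi_j<2^{m+1}\}$ is a finite interval of integers. Discard its first $3m+3$ elements, or all of them if there are fewer. The discarded indices contribute at most $\sum_m(3m+3)2^me^{-4^m/2}<\infty$ to the series. So the series over the retained indices diverges.

If $j\in I_m$ is retained, then $l=j-3m-3$ belongs to $I_m$. For $q\le4^l$ we have $h_\psi(q)\le1+2^l$. For $4^l\le q\le4^j$ we have $h_\psi(q)\le1+2^{j-3m}=1+2^{l+3}$. Thus $h(4^j)\le9\cdot2^l\le9\cdot2^j/\psi_j^3$, that is, $\eta_j\le9/\psi_j^2$. As $\psi_j\to\infty$, all large retained indices appear in \eqref{eq:series}, with terms at least $e^{-9\kappa}\psi_je^{-\psi_j^2/2}$. This proves \eqref{eq:series}.

\medskip
\ref{c} $\Longrightarrow$ \ref{a}: By Lemma~\ref{L:weights} we may assume that $g(r)\ge1+r$. Let $(p_j)$ be the weights from that lemma. In view of \ref{I2} and Theorem~\ref{T:LR}, it suffices to show that $R_{\tau-}<\infty$ on $D$. Fix $k\in\N$ and put
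\[
X'=X+k,\qquad\rho=\inf\big\{t:X'_t<-c\sqrt{V_t}\big\},\qquad\sigma_j=\inf\big\{t:|X_t|\vee\sqrt{V_t}>2^j\big\}.
\]
We must show that $B=D\cap\{R_{\tau-}=\infty\}\cap\{\rho=\infty\}$ is a nullset.

Suppose $x\ge-c\sqrt q$, and let $m=|x|\vee\sqrt q$. Then $x+\sqrt q\ge(1-c)m$, and therefore
\begin{equation}\label{eq:Phi}
0<\partial_x\Phi(x,q)=1-\Phi(x,q)\le(1+m)e^{-(1-c)m}\qquad\text{and}\qquad\Phi(x,q)\ge-\sqrt q .
\end{equation}
Choose $K$ so large that $(1+m)e^{-(1-c)m}\le1/2$ for all $m\ge K/2$. For $j\in I=\{j\in\N:2^j\ge2k\}$ define
\[
F_j(x,q)=p_j\,\Phi\big(K2^{-j}x,K^24^{-j}q\big),\qquad\xi^j=\partial_xF_j(X'_-,V_-)\,\oo_{\lc0,\rho\wedge\sigma_j\rc}.
\]
By \eqref{eq:Phi} there is a constant $C$, depending only on $c$, such that
\[
\xi=\sum_{j\in I}\xi^j\le C\sum_{j:\ 2^j\ge R_-}2^{-j}p_j\le\frac C{g(R_-)} .
\]
Moreover, $(\Delta X)^-\le R_-+J\le g(R_-)+J$ by \eqref{eq:J}. Hence $\xi$ is bounded and $\xi(\Delta X)^-\in\Ical(B)$.

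On $B$ we have $\sigma_j<\tau$ and $|X'_{\sigma_j}|\vee\sqrt{V_{\sigma_j}}\ge2^j-k\ge2^{j-1}$. By the choice of $K$, this gives $F_j(X'_{\sigma_j},V_{\sigma_j})\ge p_j/2$. For $t<\sigma_j$, \eqref{eq:Phi} gives $F_j(X'_t,V_t)\ge-K2^{-j}\sqrt{V_t}$. Finally, $F_j(k,0)\le Kk2^{-j}$. Lemmas~\ref{L:Ito} and~\ref{L:functions}\ref{F1} now yield, on $B$,
\[
(\xi^j\cdot X)_t\ge\frac{p_j}2\oo_{\{\sigma_j\le t\}}-K2^{-j}\Big(k+\sqrt{V_t}\,\oo_{\{V_t\le4^j\}}\Big).
\]
Lemma~\ref{L:mix} shows that $\P(B)=0$.

\medskip
\ref{d} $\Longrightarrow$ \ref{a}: Let $U=(X+c\sqrt V)^-$. At a downward jump, \eqref{eq:J} gives $\sqrt V\le\sqrt{V_-}+(\Delta X)^-\le2R_-+J$, and so
\[
J\le X^-\le U+c\sqrt V\le U+2R_-+cJ .
\]
Hence $J/(1+R_-)\le(U+2)/(1-c)$ everywhere. By \ref{I1}, condition \ref{c} holds with $g(r)=1+r$, and the previous implication applies.

\medskip
\ref{e} $\Longrightarrow$ \ref{a}: Take $g$ and $(p_j)$ as in the proof of \ref{c} $\Rightarrow$ \ref{a}. It suffices to show that $V_{\tau-}<\infty$ on $D$, that is, that $B=D\cap\{V_{\tau-}=\infty\}\cap\{X^*_{\tau-}\le k\}$ is a nullset for each $k\in\N$. Put $\rho=\inf\{t:|X_t|>k\}$, $\sigma_j=\inf\{t:V_t>2^j\}$, and
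\[
\xi^j=2^{1-j}p_j(k-X_-)\,\oo_{\lc0,\rho\wedge\sigma_j\rc}\ge0 .
\]
The sum $\xi$ is at most $4k/g(V_-)$, and $(\Delta X)^-\le k+J$ on $\lc0,\rho\rc$. Thus $\xi(\Delta X)^-\in\Ical(B)$. The identity $2(k-X_-)\cdot X=V+2kX-X^2$ gives
\[
(\xi^j\cdot X)_t\ge p_j\oo_{\{\sigma_j\le t\}}-3k^22^{-j}\qquad\text{on }B,
\]
and Lemma~\ref{L:mix} applies.

\medskip
\ref{f} $\Longrightarrow$ \ref{a}: By \ref{I2} and Theorem~\ref{T:LR}, it suffices to show that $B=D\cap\{X^*_{\tau-}=\infty\}$ is a nullset. Let $L=\inf_{s\le\cdot}X_s$, $W=X-L$, and $S=W_-\cdot X$. The continuous part of $\dd L$ does not charge $\{W_->0\}$, and $W=(W_-+\Delta X)^+$. It\^o's formula therefore gives
\begin{equation}\label{eq:W}
0\le W^2\le2S+V .
\end{equation}
Put $H=(1+X^*)^2$ and $Y=(W_-/H_-)\cdot X$. Since $0\le W\le2X^*$, the process $Y$ satisfies Assumption~\ref{A}, and $(\Delta Y)^-\le2+2J/(1+X^*_-)$ by \eqref{eq:J}. Integration by parts yields
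\[
Y_t=\frac{S_t}{H_t}+\int_{(0,t]}S_s\,\dd\Big(-\frac1{H_s}\Big)\qquad\text{and}\qquad\frac{S_t}{H_t}=Y_t-\frac1{H_t}\int_{(0,t]}Y_s\,\dd H_s .
\]
The first identity and \eqref{eq:W} show that $Y\ge-V/2$. So $Y$ converges on $D$, by Theorem~\ref{T:LR}. The second identity then shows that $S_t/H_t\to0$ on $B$, whence $W_t=o(X^*_t)$ by \eqref{eq:W}.

As $X\le W$, we also have $\sup_{s\le t}X_s=o(X^*_t)$ on $B$, so that $L_t=-X^*_t$ eventually. Thus $X_t=W_t+L_t=-(1+o(1))X^*_t$, and $X_t+cX_t^*\to-\infty$ on $B$. By \ref{f}, $\P(B)=0$. \qed

\section{Novikov-Kazamaki conditions}\label{S:NK}

We adopt the setting of Section~5 in \cite{LR14}. In particular, the basis is a path space that carries the F\"ollmer measure; Appendix~D of that paper discusses the reduction to this case. Let $Z$ be a nonnegative local martingale with $Z_0=1$ that does not jump to zero. Let $\tau_0$ be its hitting time of zero, and $M$ its stochastic logarithm on $\lc0,\tau_0\lc$. For $a\in\R$ put
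\[
N=-M+[M^c,M^c]+\frac{x^2}{1+x}*\mu^M,\qquad A^a=\log Z+(1-a)N .
\]
Then $\Delta N=-\Delta M/(1+\Delta M)>-1$, and
\[
[N,N]=[M^c,M^c]+\Big(\frac x{1+x}\Big)^2*\mu^M,\qquad A^0=\frac12[M^c,M^c]+\Big(\log(1+x)-\frac x{1+x}\Big)*\mu^M .
\]
By Subsection~5.1 and Theorem~B.1 of \cite{LR14}, there is a probability measure $\Q$ with the following properties, where $\tau_\infty$ is the explosion time of $Z$.
\begin{itemize}
\item $\E_\P[Z_\sigma G\oo_{\{\sigma<\tau_0\}}]=\E_\Q[G\oo_{\{\sigma<\tau_\infty\}}]$ for all $\sigma\in\Tcal$ and all $\Fcal_\sigma$-measurable $G\ge0$.
\item Under $\Q$, $N$ is a local martingale on $\lc0,\tau_\infty\lc$.
\item $Z$ is a uniformly integrable $\P$-martingale if and only if $N_t$ has a finite limit as $t\to\tau_\infty$, $\Q$-almost surely.
\end{itemize}

\begin{theorem}[Conditions with lower functions]\label{T:NK}
Let $\psi$ be a Kolmogorov function. Suppose that
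\begin{equation}\label{eq:NK}
\sup_{\sigma\in\Tcal}\E_\P\Big[\exp\Big(A^a_\sigma-|1-a|\,\varphi\big([N,N]_\sigma\big)\Big)\oo_{\{\sigma<\tau_0\}}\Big]<\infty
\end{equation}
in one of the following cases:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{N1} $a>1$ and $\varphi(q)=\sqrt q\,\psi(q)$.
\item\label{N2} $a<1$, $\varphi(q)=\sqrt q\,\psi(q)$, and $\Delta M\ge-1+\delta$ for some $\delta>0$.
\item\label{N3} $a<1$ and $\varphi(q)=c\sqrt q$ for some $c\in[0,1)$.
\end{enumerate}
Then $Z$ is a uniformly integrable martingale.
\end{theorem}

\begin{proof}
We work under $\Q$, with $\tau=\tau_\infty$ and $X=\operatorname{sign}(a-1)N$. The expectation in \eqref{eq:NK} equals
\[
\E_\Q\big[\exp\big(-|1-a|(X_\sigma+\varphi(V_\sigma))\big)\oo_{\{\sigma<\tau\}}\big].
\]
Hence $(X+\varphi(V))^-\in\Ical(\Omega)$ by \ref{I3}. In case \ref{N3} this is Theorem~\ref{T:main}\ref{d}. In cases \ref{N1} and \ref{N2} we have $\Delta X\ge-1$ and $\Delta X\ge-1/\delta$, respectively. These bounds also hold under $\Q$, since $\Q\ll\P$ on $\Fcal_t\cap\{t<\tau_\infty\}$ for each $t$. So Theorem~\ref{T:main}\ref{b} holds. In all cases $N$ converges $\Q$-almost surely.
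\end{proof}

The choice $a=0$, $\varphi=0$ gives a criterion of L\'epingle and M\'emin \cite{LM}. Corollary~5.7 of \cite{LR14} allows one to subtract from $A^a$ a process already known to be extended locally integrable under $\Q$. No such knowledge about $\varphi([N,N])$ is needed here. Square-root corrections appear in Okada \cite{Okada}. For continuous $M$, Theorem~\ref{T:NK} is due to Kazamaki and Sekiguchi \cite{KS} and, when $Z$ may vanish, to Ruf \cite{Ruf}; see also Chikvinidze \cite{Chik}. In the continuous case every constant $c$ is allowed in \ref{N3}. With general jumps the threshold is exactly $c=1$, as Example~\ref{E:NK} shows.

\section{Counterexamples}\label{S:ex}

This section proves the sharpness claims made above. In each example $\tau=\infty$ and the filtration is the natural one.

\subsection{Random walks with large jumps}

The first construction is a stopped variant of the one in Subsection~6.1 of \cite{LR14}, which is credited there to an example of G.~Lowther. For each $n\in\N$, let $x_n$ and $y_n$ be nonzero numbers of opposite sign, with $\sum_n|x_n/y_n|<\infty$. The process $X$ moves only at integer times. Unless it has already been stopped, at time $n$ it jumps by $y_n$ with probability $|x_n|/(|x_n|+|y_n|)$ and is then stopped; otherwise it jumps by $x_n$. Then $X$ is a martingale. The event $D$ that it is never stopped has positive probability, and $X_n=x_1+\dots+x_n$ on $D$.

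\begin{example}\label{E:walk}
Let $g:\R_+\to[1,\infty)$ be nondecreasing. In each of the following cases $X$ fails to converge on $D$.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{w1} Suppose $\int_0^\infty\dd r/g(r)<\infty$, and take $x_n=1$ and $y_n=-g(n-1)$. Then $J\le g(R_-)$, and $X_t\to\infty$ on $D$. So \ref{c} $\Rightarrow$ \ref{a} fails for this $g$, even when $c=0$. Moreover, $X+\sqrt V\ge0$ everywhere. Hence \ref{d} $\Rightarrow$ \ref{a} and Corollary~\ref{C:Doob} fail for $c=1$.

\item For the same $g$, take $x_n=(-1)^n$ and $y_n=-x_ng(n-1)$. Then $J\le g(V_-)$, and $|X|\le1$ on $D$. So \ref{e} $\Rightarrow$ \ref{a} fails for this $g$.

\item Suppose $\limsup_{r\to\infty}g(r)/r=\infty$. Choose positive integers $r_m$ with $g(r_m)\ge2^mr_m$. Arrange $(x_n)$ in blocks. The $m$th block consists of $2^mr_m^2$ terms equal to $-2^{-m}/r_m$, followed by as many terms equal to $2^{-m}/r_m$. Put $y_n=2^n$ in the first half of the block and $y_n=-g(r_m)$ in the second. Then $\sum_n|x_n/y_n|\le2$, $\sum_nx_n^2=2$, and $J\le g(X^*_-)$. On $D$ the path descends to $-r_m$ and returns to zero in the $m$th block. So $1+X^*_-$ cannot be replaced by $g(X^*_-)$ in \ref{f}, even when $c=0$.

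\item Take $x_n=-1/n$ and $y_n=2^n$. Then $J\le1$, $V_{\infty}<\infty$ and $X+X^*\ge0$. So \ref{f} $\Rightarrow$ \ref{a} fails for $c=1$. \qed
\end{enumerate}
\end{example}

\begin{example}\label{E:one}
We show that \ref{c} $\Rightarrow$ \ref{a} can fail for $c=1$. Let $(\Theta_n)_{n\in\N}$ be independent, with $\P(\Theta_n=1)=n/(n+1)$ and $\P(\Theta_n=-n)=1/(n+1)$. Define a martingale recursively by
\[
\Delta X_n=2(1+R_{n-1})\Theta_n .
\]
It converges nowhere, since $|\Delta X_n|\ge2$. From $R_n\ge|\Delta X_n|$ we get $1+R_{n-1}\ge2^{n-1}$. Hence $J\le g(R_-)$ for the Osgood function $g(r)=2(1+r)(1+\log_2(1+r))$.

If $\Theta_n=1$, then $X_n>0$. If $\Theta_{n-1}=1$, then $X_n+\sqrt{V_n}\ge X_{n-1}>0$. By the Borel-Cantelli lemma, almost surely one of these two cases occurs for every large $n$. Thus $\liminf_{t\to\infty}(X_t+\sqrt{V_t})\ge0$. \qed
\end{example}

\subsection{Quasi-left continuous martingales}

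\begin{example}\label{E:three}
Let $\psi(q)=\sqrt{2\log\log(q\vee e^e)}$ and $h(q)=1+\sqrt q/\psi(q)^\alpha$ with $\alpha<3$. We show that \ref{b} $\Rightarrow$ \ref{a} fails when $h_\psi$ is replaced by $h$. Since $h$ decreases in $\alpha$, we may assume that $\alpha>1$.

Put $q_0=0$, $h_i=h(q_i)$ and $q_{i+1}=q_i+h_i^2$. Let $\Pi$ be a standard Poisson process with interarrival times $E_0,E_1,\dots$, and consider the local martingale
\[
X_t=\int_0^th_{\Pi_{s-}}(\dd s-\dd\Pi_s).
\]
It converges nowhere. Moreover, $V=q_\Pi$, $J\le h(V_-)$, and $X\ge-S_\Pi$, where $S_n=\sum_{i<n}h_i(1-E_i)$. It therefore suffices to prove that almost surely $S_n\le\sqrt{q_n}\,\psi(q_n)$ for all large $n$.

Let $s$ be large, and write $\psi_s=\psi(s)$ and $\lambda=\psi_s/\sqrt s$. The sequence $\exp(\lambda S_n-\Lambda_n)$ is a martingale with mean one, where $\Lambda_n=\sum_{i<n}(\lambda h_i-\log(1+\lambda h_i))$. Consider those $n$ for which $q_n$ lies in $K_s=[s,s(1+\psi_s^{-2})]$.

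Uniformly in $i<n$ we have $h_i=O(\sqrt s\,\psi_s^{-\alpha})$. So for large $s$ we have $\lambda h_i\le1/3$, and the sum of $h_i^2$ over those $i<n$ with $q_i\ge s/2$ is at least $s/4$. For these $i$, $h_i$ is also bounded below by a positive multiple of $\sqrt s\,\psi_s^{-\alpha}$. Since $z-\log(1+z)\le z^2/2-z^3/4$ on $[0,1/3]$, there is a constant $\delta>0$ such that
\[
\Lambda_n\le\frac{\lambda^2q_n}2-\frac{\lambda^3}4\sum_{i<n}h_i^3\le\frac{\psi_s^2+1}2-\delta\psi_s^{3-\alpha}.
\]
The maximal inequality for nonnegative martingales now gives
\[
\P\big(S_n>\sqrt{q_n}\,\psi(q_n)\text{ for some $n$ with }q_n\in K_s\big)\le\exp\Big(\frac12-\frac{\psi_s^2}2-\delta\psi_s^{3-\alpha}\Big).
\]
The interval $[e^m,e^{m+1}]$ is covered by $O(\log m)$ intervals $K_s$ with $s\ge e^m$, and
\[
\sum_{m\ge2}\frac{\log m}m\exp\big(-\delta(\log m)^{(3-\alpha)/2}\big)<\infty .
\]
The Borel-Cantelli lemma completes the argument. \qed
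\end{example}

\begin{example}\label{E:NK}
We use a one-jump martingale of the kind considered in Subsections~6.2 and~6.3 of \cite{LR14}. Let $\rho$ be a random time with $\P(\rho>t)=1/(1+t)$, and put
\[
M_t=\int_0^{t\wedge\rho}\frac s{(1+s)^2}\,\dd s-\frac\rho{1+\rho}\oo_{\{\rho\le t\}}.
\]
This is a martingale with $\Delta M>-1$. Its stochastic exponential satisfies $Z_\infty=e^{-\rho/(1+\rho)}<1$, so it is not a uniformly integrable martingale. On the other hand,
\[
N\le\rho\,\oo_{\lc\rho,\infty\lc}=\sqrt{[N,N]},
\]
and hence $\exp(A^a-(1-a)\sqrt{[N,N]})\le Z$ for all $a<1$. Thus \eqref{eq:NK} holds for all $a<1$ whenever $\varphi(q)\ge\sqrt q$. In Theorem~\ref{T:NK}, therefore, $c=1$ cannot be allowed in \ref{N3}, and the condition on the jumps cannot be dropped from \ref{N2}. \qed
\end{example}

\end{document}
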